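# A short proof of Helin's convergence theorem for hierarchical Bayesian inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helin (2009) proved that posterior expectations in a linear inverse problem converge when the prior and the measurement are refined independently. He also showed that the theorem applies to an edge-preserving hierarchical prior. We give short, elementary proofs of both results. The general theorem follows from the definition of weak convergence, by absorbing all approximation errors into one continuous scalar function. For the hierarchical prior, we write the continuum model and all its discretizations as explicit functions of one Brownian motion run on a random clock. Their convergence is then the uniform continuity of a Brownian path. As a by-product, the reconstructed signals converge uniformly, and not only in $L^2$.

## 1. The results

Function spaces are real and are taken over $\mathbb T=\mathbb R/\mathbb Z$ unless stated otherwise. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product and for its extension to $H^1\times H^{-1}$. We abbreviate $\mu f=\int f\,d\mu$. Results of [H] are numbered as in its arXiv version.

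### 1.1 The main theorem

Consider the model and its discretization
$$M=AU+\mathcal E,\qquad M_{kn}=P_k(AU_n+\mathcal E).$$
The unknowns $U,U_n$ have laws $\mu,\mu_n$ on a separable Banach space $H$, which is a Hilbert space in [H]. The operator $A:H\to H^1$ is bounded and linear. The noise $\mathcal E$ is an independent centred Gaussian variable in $H^{-1}$, whose covariance $C$ has dense range.

The $P_k$ are *proper measurement projections*. That is, they are bounded finite-rank projections of $H^{-1}$ with range in $H^1$, they are symmetric on $L^2$ and uniformly bounded on $H^1$, and they converge pointwise to the identity on both $H^1$ and $H^{-1}$.

Fix any $m\in H^{-1}$, and put $m_k=P_km$ and $A_k=P_kA$. Helin's likelihoods are
$$
\begin{aligned}
\Xi(u)&=\exp\big(\ell(u)-\tfrac12\|Au\|_2^2\big), & \ell(u)&=\langle C^{-1}Au,m\rangle_{H^{-1}},\\
\Xi_k(u)&=\exp\big(\ell_k(u)-\tfrac12\|A_ku\|_2^2\big), & \ell_k(u)&=\langle C^{-1}A_ku,m_k\rangle_{H^{-1}}.
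\end{aligned}\tag{1}
$$
For a general $A$, this formula presupposes that $C^{-1}$ is defined on $H^1$, as it is for white noise, $C=(I-\Delta)^{-1}$. The map $C^{-1}:H^1\to H^{-1}$ is then bounded by the closed graph theorem. Section 5 shows that this convention loses no generality.

The *reconstructors*, or posterior expectations, of a function $g:H\to Y$ are
$$
\mathcal R_M(g(U)\mid m)=\frac{\mu(g\,\Xi)}{\mu\,\Xi},\qquad
\mathcal R_{M_{kn}}(g(U_n)\mid m_k)=\frac{\mu_n(g\,\Xi_k)}{\mu_n\Xi_k}.\tag{2}
$$
In [H], $Y$ is a separable Hilbert space. We allow any Banach space with finite-rank linear contractions $\Pi_K$ that converge pointwise to the identity. In a separable Hilbert space, $\Pi_K$ is the projection onto the first $K$ vectors of an orthonormal basis.

**Theorem 1** ([H, Theorem 1]). *Suppose that $\mu_n\to\mu$ weakly, and that for every $b>0$*
$$\sup_n\mu_n e^{b\|\cdot\|}<\infty,\qquad \mu\,e^{b\|\cdot\|}<\infty.\tag{3}$$
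*Let $g:H\to Y$ be continuous, with $\|g(u)\|\le ce^{c\|u\|}$ for some $c$. Then, in the norm of $Y$,*
$$\lim_{k,n\to\infty}\mathcal R_{M_{kn}}(g(U_n)\mid m_k)=\mathcal R_M(g(U)\mid m).$$

Taking $g$ real, bounded and continuous gives weak convergence of the posterior measures, which is [H, Corollary 1].

### 1.2 The hierarchical prior

Most of [H] is devoted to constructing the following prior and verifying the hypotheses of Theorem 1 for it.

Fix $\epsilon>0$ and $q>1$, and put
$$
w(s)=\frac1{\epsilon^2+s^2},\qquad D_qf=f'+\epsilon^q\!\int_{\mathbb T}f,\qquad C_V=\Big(\frac1{4\epsilon}-\epsilon\Delta\Big)^{-1}.
$$
The map $D_q:H^1\to L^2$ is invertible. Let $L=D_q^{-1}$, regarded as an operator on $L^2$.

The *continuum prior* $\lambda$ is the law on $L^2\times L^2$ of a pair $(U,V)$ such that
$$V\sim\mathcal N(1,C_V),\qquad U\mid V=v\ \sim\ \mathcal N\big(0,\,L\,w(v)L^*\big).\tag{4}$$
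Here $w(v)$ acts by multiplication.

Divide $\mathbb T$ into $N=2^n$ equal cells $K_1,\dots,K_N$. Let $PL(n)$ be the continuous piecewise linear functions on this mesh, and $PC(n)$ the piecewise constant functions. Let $Q_n:L^2\to PC(n)$ be averaging over cells. Choose an orthonormal basis $(e_j)$ of $H^1$ for the inner product
$$(f,h)_*=\tfrac1{4\epsilon}\langle f,h\rangle+\epsilon\langle f',h'\rangle,$$
such that $e_1,\dots,e_N$ span $PL(n)$ for every $n$.

The *discrete prior* $\lambda_n$ is the law of a pair $(U_n,V_n)$ defined as follows. First,
$$V_n=1+\sum_{j\le N}\xi_je_j,\qquad \xi_j\ \text{independent standard normal}.\tag{5}$$
Given $V_n=v$, the variable $U_n$ takes values in $PL(n)$ and satisfies
$$\langle D_qU_n,\psi\rangle\sim\mathcal N\Big(0,\int_{\mathbb T}w(Q_nv)\,\psi^2\Big)\qquad\text{for all }\psi\in PC(n).\tag{6}$$

Helin writes (6) in coordinates. He takes a basis $(f_j)$ of $PL(n)$ for which $(D_qf_j)$ is an orthonormal basis of $PC(n)$. He then makes the coordinates of $U_n$ centred Gaussian with covariance matrix $\int w(Q_nv)\,D_qf_i\,D_qf_j$. These coordinates are $\langle D_qU_n,D_qf_j\rangle$, so the two definitions agree.

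**Theorem 2.** *The prior $\lambda$ exists. On one probability space there are $(U,V)\sim\lambda$ and $(U_n,V_n)\sim\lambda_n$, with values in $C(\mathbb T)\times L^2$, such that*
$$\|U_n-U\|_\infty+\|V_n-V\|_2\to0\quad\text{in probability}.$$
*For every $b>0$,*
$$\sup_n\mathbb E\,e^{b(\|U_n\|_\infty+\|V_n\|_2)}<\infty,\qquad \mathbb E\,e^{b(\|U\|_\infty+\|V\|_2)}<\infty .$$

This contains the existence result of [H, Section 3], the convergence in distribution [H, Theorem 5], and the moment bound [H, Lemma 9]. All three are stated there in $L^2\times L^2$.

**Corollary 3.** *Let $A:L^2\to H^1$, or more generally $A:C(\mathbb T)\to H^1$, be bounded and linear. As $k,n\to\infty$, the posteriors of $(U_n,V_n)$ given $m_k$ converge weakly to the posterior of $(U,V)$ given $m$, and their means converge in norm. This holds in $C(\mathbb T)\times L^2$, and hence in $L^2\times L^2$.*

## 2. Previous work and what is new

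**The general theorem.** Lassas, Saksman and Siltanen [LSS] introduced reconstructors and proved their convergence for linear discretizations $U_n=T_nU$. Helin extended this to weakly convergent priors.

His proof uses a Vitali-type lemma, an auxiliary model $A_kU_n+\mathcal E$, and a comparison lemma imported from [LSS]. The Vitali-type lemma, [H, Lemma 4], concerns one fixed nonnegative scalar function. The integrand $g\,\Xi_k$ depends on $k$ and is vector-valued, and these two further steps are not written out in [H].

Lasanen [La] extended the convergence of posteriors and of their means, at a fixed observation, to non-Gaussian noise and locally convex Souslin spaces. Scalar limit theorems for varying integrands and varying measures are classical; see [S, FKL]. One can also deduce Theorem 1 from Skorokhod's representation theorem and Vitali's theorem, which places the work in the representation theorem.

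**The hierarchical prior.** The only proof I know of the $L^2$ version of Theorem 2 is Helin's. The sequel [HL] quotes it. Convergence of other hierarchical priors is proved in [RGLM, ELPRS] by elliptic estimates.

**What is new.** The contribution is the two proofs, together with the uniform convergence in Theorem 2 and Corollary 3.

The proof of Theorem 1 treats the dependence on $k$ and the infinite dimension of $Y$ in a single inequality. It uses no auxiliary model, tightness or coupling. The only fact about weak convergence that it uses is the definition.

The larger saving is in Theorem 2, which we read off from the explicit formula (11) below.

| Step | In [H] | Here |
|---|---|---|
| Regularity of $V$ | $W^{t,p}$ and Hölder estimates | not needed |
| Construction of $U$ | contour-integral square root, resolvent bounds, interpolation | composition of two functions |
| Measurability | resolvent perturbation | continuity of composition |
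| Convergence | covariance and trace estimates, Skorokhod coupling, Gaussian comparison, tightness, characteristic functionals | uniform continuity of one path |
| Moments of $U_n$ and $U$ | separate trace and Fernique arguments | one pathwise bound |

The ingredients are standard. Representing a process as Brownian motion run at its accumulated variance goes back at least to Dambis [D] and Dubins and Schwarz [DS]. It is used for Bayesian inference on volatility models in [KRD]. Writing a hierarchical model as a function of independent variables is the non-centred parametrization of [PRS]. We borrow these ideas but use no theorem from these papers.

Beyond basic measure theory and functional analysis, we need only the existence of Brownian motion $B$ and the reflection-principle bound
$$\mathbb P\Big(\max_{[0,t]}|B|>r\Big)\le2e^{-r^2/(2t)}.\tag{7}$$

## 3. Proof of Theorem 1

Call $f:H\to\mathbb R$ *tame* if it is continuous and $|f(u)|\le ce^{c\|u\|}$ for some $c$. Then
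$$\mu_nf\to\mu f\qquad\text{for every tame }f.\tag{8}$$
Indeed, clipping $f$ at $\pm R$ gives a bounded continuous function and changes $f$ by at most $f^2/R$. Hence
$$\limsup_n|\mu_nf-\mu f|\le\frac{\sup_n\mu_nf^2+\mu f^2}{R}.$$
By (3), the right side tends to $0$ as $R\to\infty$.

Put $G_k=g\,\Xi_k$ and $G=g\,\Xi$. The linear maps $A_k$ and $\ell_k$ are uniformly bounded and converge pointwise to $A$ and $\ell$. In particular, the exponents in (1) are Lipschitz on each ball, uniformly in $k$. So $G_k\to G$ pointwise, the family $(G_k)$ is equicontinuous at every point, and $\|G_k(u)\|\le c'e^{c'\|u\|}$ with $c'$ independent of $k$.

Define
$$r_K(u)=\sup_{k\ge K}\|G_k(u)-\Pi_KG(u)\|.$$
Each $r_K$ is continuous, by equicontinuity. Also $r_K(u)\le2c'e^{c'\|u\|}$, and $r_K\to0$ pointwise. Letting $k\to\infty$ in the definition shows that $\|G-\Pi_KG\|\le r_K$. Therefore, for $k\ge K$,
$$\|\mu_nG_k-\mu G\|\le\mu_nr_K+\|\mu_n(\Pi_KG)-\mu(\Pi_KG)\|+\mu r_K .$$

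Apply (8) to $r_K$ and to the finitely many coordinates of $\Pi_KG$. This gives
$$\limsup_{k,n\to\infty}\|\mu_nG_k-\mu G\|\le2\,\mu r_K .$$
The right side tends to $0$ as $K\to\infty$, by dominated convergence. So the numerators in (2) converge. The case $g=1$ shows that the denominators converge to $\mu\,\Xi>0$. ∎

## 4. Proof of Theorem 2 and Corollary 3

**Step 1: the hyperparameter.** For $\phi\in L^2$ we have $\langle e_j,\phi\rangle=(e_j,C_V\phi)_*$. Parseval's identity gives
$$\sum_j\langle e_j,\phi\rangle^2=\langle C_V\phi,\phi\rangle.\tag{9}$$
Summing over the trigonometric basis,
$$T:=\sum_j\|e_j\|_2^2=\sum_{l\in\mathbb Z}\Big(\frac1{4\epsilon}+4\pi^2\epsilon\,l^2\Big)^{-1}<\infty .$$
Hence the partial sums $V_n$ in (5) converge in mean square in $L^2$ to a limit $V$. By (9), $V\sim\mathcal N(1,C_V)$.

**Step 2: the formula.** Let $B$ be a standard Brownian motion on $[0,\epsilon^{-2}]$, independent of $(\xi_j)$. For $v\in L^2$ define
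$$X_v(t)=B\Big(\int_0^tw(v(s))\,ds\Big),\qquad 0\le t\le1 .$$
This makes sense because $0<w\le\epsilon^{-2}$. Since $w$ is Lipschitz, the clock $t\mapsto\int_0^tw(v)$ depends continuously on $v\in L^2$ in the uniform norm. Each path of $B$ is uniformly continuous. So $(B,v)\mapsto X_v$ is a continuous map from $C[0,\epsilon^{-2}]\times L^2$ to $C[0,1]$.

For $x\in C[0,1]$ with $x(0)=0$, put
$$(Jx)(t)=x(t)-\int_0^1x+\Big(\epsilon^{-q}+\frac12-t\Big)x(1).$$
Then $Jx(0)=Jx(1)$, so $J$ is a bounded linear map into $C(\mathbb T)$. The mean of $Jx$ is $\epsilon^{-q}x(1)$. If $x$ is piecewise linear, then $(Jx)'=x'-x(1)$, and therefore
$$D_qJx=x'.\tag{10}$$

Let $I_n$ be piecewise linear interpolation at the points $j/N$. The operators $I_n$ on $C[0,1]$ and $Q_n$ on $L^2$ are contractions converging pointwise to the identity. Define
$$\boxed{\;U=JX_V,\qquad U_n=JI_nX_{Q_nV_n}.\;}\tag{11}$$
These are continuous functions of $(B,V)$ and $(B,V_n)$. So they are random elements of $C(\mathbb T)$, and $U_n\in PL(n)$.

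**Step 3: the laws.** Fix $v,\psi\in L^2$. The increments $\delta_j$ of $X_v$ over the cells $K_j$ are independent centred Gaussians with variances $\int_{K_j}w(v)$. By (10), $D_qJI_nX_v$ equals $N\delta_j$ on $K_j$. Hence
$$\langle D_qJI_nX_v,\psi\rangle=\sum_{j=1}^N\delta_j\,(Q_n\psi)|_{K_j}\ \sim\ \mathcal N\Big(0,\int w(v)\,(Q_n\psi)^2\Big).\tag{12}$$

Replace $v$ by $Q_nv$ and take $\psi\in PC(n)$. Then (12) is exactly (6).

Next take $\psi=L^*\phi$ with $\phi\in L^2$. The left side of (12) becomes $\langle JI_nX_v,\phi\rangle$. Letting $n\to\infty$ gives
$$\langle JX_v,\phi\rangle\sim\mathcal N\Big(0,\int w(v)\,(L^*\phi)^2\Big).$$
This is the conditional law in (4).

Since $B$ is independent of $V_n$ and $V$, Fubini's theorem gives $(U_n,V_n)\sim\lambda_n$ and $(U,V)\sim\lambda$.

**Step 4: convergence.** If $v_n\to v$ in $L^2$, then $Q_nv_n\to v$ in $L^2$. So, for every continuous path $B$,
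$$\|I_nX_{Q_nv_n}-X_v\|_\infty\le\|X_{Q_nv_n}-X_v\|_\infty+\|I_nX_v-X_v\|_\infty\to0 .$$
By Step 1, every subsequence of $(V_n)$ has a further subsequence converging almost surely to $V$. Along it, $\|U_n-U\|_\infty\to0$ almost surely. This proves convergence in probability.

**Step 5: moments.** By (11), both $\|U_n\|_\infty$ and $\|U\|_\infty$ are at most $\|J\|\max|B|$. This variable is independent of $V_n$ and $V$, and it has all exponential moments by (7). It remains to treat $V_n$ and $V$.

Diagonalize the covariance of the finite-dimensional Gaussian $V_n$. This gives $\|V_n-1\|_2^2=\sum_i\rho_i\zeta_i^2$, where the $\zeta_i$ are standard normal, $\rho_i\ge0$ and $\sum_i\rho_i\le T$. By convexity of the exponential,
$$\mathbb E\exp\frac{\|V_n-1\|_2^2}{4T}\le\mathbb E\,e^{\zeta_1^2/4}=\sqrt2 .$$
Since $br\le b^2T+r^2/(4T)$ for all $r$, we obtain
$$\mathbb E\,e^{b\|V_n\|_2}\le\sqrt2\,e^{b+b^2T}.$$
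Fatou's lemma gives the same bound for $V$. ∎

**Proof of Corollary 3.** Apply Theorem 1 with $H=Y=C(\mathbb T)\times L^2$, with $\Pi_K=(I_K,Q_K)$, and with forward map $(u,v)\mapsto Au$. Theorem 2 supplies the weak convergence and (3). Take $g$ bounded and continuous for the posteriors, and $g=\mathrm{id}$ for their means. ∎

## 5. The likelihood and the noise

Theorem 1, here as in [H], is a statement about the quotients (2), and its proof is complete. This section checks directly that the quotients are posterior expectations, so that nothing has to be imported from [LSS]. It also explains the role of the covariance $C$.

**White noise.** Here $\langle C^{-1}f,m\rangle_{H^{-1}}=\langle f,m\rangle$ and $\langle f,\mathcal E\rangle\sim\mathcal N(0,\|f\|_2^2)$ for $f\in H^1$.

For $f\in\operatorname{Ran}P_k$, symmetry of $P_k$ and density of $L^2$ in $H^{-1}$ give $\langle f,P_k\mathcal E\rangle=\langle f,\mathcal E\rangle$. Thus $P_k\mathcal E$ is a standard normal vector in $\operatorname{Ran}P_k$ with the $L^2$ norm. The likelihood of $m_k$ is therefore proportional to
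$$e^{-\|m_k-A_ku\|_2^2/2}=e^{-\|m_k\|_2^2/2}\,\Xi_k(u).$$

For the continuum model, let $f,h\in H^1$. The pair $\langle f,\mathcal E\rangle,\langle h,\mathcal E\rangle$ is Gaussian, so
$$\mathbb E\Big[e^{i\langle f,\mathcal E\rangle}\,e^{\langle h,\mathcal E\rangle-\|h\|_2^2/2}\Big]=e^{i\langle f,h\rangle-\|f\|_2^2/2}=\mathbb E\,e^{i\langle f,h+\mathcal E\rangle}.$$
Take $h=Au$. Since characteristic functionals determine laws, $\Xi(u)$, as a function of $m$, is the density of the law of $Au+\mathcal E$ with respect to that of $\mathcal E$. This is the Cameron–Martin formula. Both quotients in (2) are therefore Bayes' formula.

**Arbitrary covariance.** For coloured noise, the $L^2$ norm in (1) must be replaced by the Cameron–Martin norm if (1) is to be the true likelihood. This is the setting of [LSS]. There $H^1$ and $L^2$ are replaced throughout by $\operatorname{Ran}C$ and $Z=\operatorname{Ran}C^{1/2}$, with norms $\|C^{-1}\cdot\|_{H^{-1}}$ and $\|C^{-1/2}\cdot\|_{H^{-1}}$.

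The pairing $\langle f,m\rangle:=\langle C^{-1}f,m\rangle_{H^{-1}}$ then extends the inner product of $Z$, and $\langle f,\mathcal E\rangle\sim\mathcal N(0,\|f\|_Z^2)$. So Section 3 and the two computations above apply word for word.

**Formula (1) under minimal assumptions.** Finally, keep (1) exactly as printed, and assume only that $C^{-1}A$ and all $C^{-1}A_k$ are defined on $H$. The functionals $\ell,\ell_k$ are bounded by the closed graph theorem. Section 3 applies whenever $\ell_k\to\ell$ pointwise, since the Banach–Steinhaus theorem supplies the uniform bound.

This condition is also necessary. For $u\ne0$, take $\mu_n=\mu=\frac12(\delta_0+\delta_u)$ and $g=\|\cdot\|$. The conclusion of Theorem 1 becomes
$$\frac{\Xi_k(u)}{1+\Xi_k(u)}\to\frac{\Xi(u)}{1+\Xi(u)},$$
which forces $\ell_k(u)\to\ell(u)$. The proof therefore covers every choice of $C$, $A$, $(P_k)$ and $m$ for which the assertion holds for all admissible priors.

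## References

- **[D]** K. E. Dambis, On the decomposition of continuous submartingales, *Theory Probab. Appl.* 10 (1965), 401–410.
- **[DS]** L. E. Dubins and G. Schwarz, On continuous martingales, *Proc. Nat. Acad. Sci. USA* 53 (1965), 913–916.
- **[ELPRS]** M. Emzir, S. Lasanen, Z. Purisha, L. Roininen and S. Särkkä, Non-stationary multi-layered Gaussian priors for Bayesian inversion, arXiv:2006.15634.
- **[FKL]** E. A. Feinberg, P. O. Kasyanov and Y. Liang, Fatou's lemma in its classic form and Lebesgue's convergence theorems for varying measures with applications to MDPs, arXiv:1902.01525.
- **[H]** T. Helin, On infinite-dimensional hierarchical probability models in statistical inverse problems, *Inverse Probl. Imaging* 3 (2009), 567–597; arXiv:0907.5322.
- **[HL]** T. Helin and M. Lassas, Hierarchical models in statistical inverse problems and the Mumford–Shah functional, arXiv:0908.3396.
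- **[KRD]** K. Kalogeropoulos, G. O. Roberts and P. Dellaportas, Inference for stochastic volatility models using time change transformations, arXiv:0711.1594.
- **[La]** S. Lasanen, Posterior convergence for approximated unknowns in non-Gaussian statistical inverse problems, arXiv:1112.0906.
- **[LSS]** M. Lassas, E. Saksman and S. Siltanen, Discretization-invariant Bayesian inversion and Besov space priors, *Inverse Probl. Imaging* 3 (2009), 87–122; arXiv:0901.4220.
- **[PRS]** O. Papaspiliopoulos, G. O. Roberts and M. Sköld, A general framework for the parametrization of hierarchical models, *Statist. Sci.* 22 (2007), 59–73.
- **[RGLM]** L. Roininen, M. Girolami, S. Lasanen and M. Markkanen, Hyperpriors for Matérn fields with applications in Bayesian inversion, arXiv:1612.02989.
- **[S]** R. Serfozo, Convergence of Lebesgue integrals with varying measures, *Sankhyā Ser. A* 44 (1982), 380–402.
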